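\documentclass[a4paper,11pt]{amsart}

\usepackage{a4wide, amsmath, amsfonts, amssymb, amsthm}
\usepackage{hyperref}

\allowdisplaybreaks[2]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\md}{\mathsf{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\W}{W^{\alpha}_p}

\title{Sharp extension to Sobolev rough paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
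  Let $d\ge2$, $0<\alpha<1$ and $1\le p\le\infty$. We prove that every $\R^d$-valued path in $\W$ has a weakly geometric rough path lift of the same regularity and integrability if and only if $\alpha\ne1/2$ or $p<2$. The lift can be chosen to be locally Lipschitz in the path. In particular, the Lyons--Victoir extension theorem holds without any loss at the H\"older exponents $1/3,1/4,1/5,\dots$, which were excluded so far, and the condition $\alpha>1/p$ of Liu, Pr\"omel and Teichmann is not needed. We also determine the exact range of exponents when the first $m$ levels of the lift are prescribed. As an application, we obtain lifts of minimal Sobolev norm for $1/p<\alpha\neq1/2$, which are unique if $\alpha>1/4$.
\end{abstract}

\maketitle

\section{Introduction}

In the theory of rough paths of T.~Lyons~\cite{Lyons1998}, a differential equation
\begin{equation*}
  \mathrm{d}Y_t=V(Y_t)\dd X_t,\quad t\in[0,T],
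\end{equation*}
with a signal $X\colon[0,T]\to\R^d$ of regularity $\alpha$ is solved after replacing $X$ by a path $\X$ in the free nilpotent group $G^N(\R^d)$ of step $N=[1/\alpha]$. The path $\X$ has to project to $X$ and to have regularity $\alpha$ for the Carnot--Carath\'eodory metric. A basic question is therefore for which regularity classes every path has such a lift.

Lyons and Victoir~\cite{LV} proved that every $\alpha$-H\"older path has an $\alpha$-H\"older lift if $1/\alpha\notin\N$. Other constructions are due to Unterberger~\cite{Unterberger}, Tapia and Zambotti~\cite{TZ}, and Broux and Zambotti~\cite{BZ}, who obtain a continuous lifting map. Liu, Pr\"omel and Teichmann~\cite[Theorem~2.4 and Corollary~2.5]{LPT} extended the theorem to the fractional Sobolev spaces $\W$ under the two assumptions
\begin{equation}\label{eq:old}
  \alpha>1/p\qquad\text{and}\qquad 1/\alpha\notin\N,
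\end{equation}
and in~\cite{LPT2} they found a locally Lipschitz lifting map when in addition $1/3<\alpha<1/2$. These constructions, like the one below, are not local in time. Obstructions to locality were recently established by Chevyrev and Ferrucci~\cite{CF}.

The exclusion of integers is commonly justified by the existence of paths of finite $2$-variation without a lift, see Yang~\cite{Yang} and \cite[Remark~2.7]{LPT}. For $\alpha=1/N$ the top level of the lift sits exactly at the threshold of the sewing lemma. There one loses a logarithm, and this loss is optimal for the sewing lemma~\cite{BZ}. The endpoint results in Besov spaces do not retain the regularity either, see Friz and Seeger~\cite[Remark~5.4]{FS} and Gupta~\cite[Remark~6.6]{Gupta}. To our knowledge, it was not known for any $N\ge3$ whether every $1/N$-H\"older path has a $1/N$-H\"older lift of step $N$.

Our main result, Theorem~\ref{thm:main}, replaces \eqref{eq:old} by a necessary and sufficient condition. For $d\ge2$,
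\begin{equation*}
  \text{\emph{every path in $\W([0,T];\R^d)$ has a lift if and only if $\alpha\ne1/2$ or $p<2$.}}
\end{equation*}
Thus $1/2$ is the only exceptional exponent in the Lyons--Victoir theorem. Whenever the condition holds, we construct a locally Lipschitz lifting map. We also treat paths whose first $m$ levels are prescribed (Theorem~\ref{thm:step}). For $\alpha p\ge1$, the exceptional values of $1/\alpha$ are then exactly $m+1,\dots,2m$, except that $4$ drops out if $d=m=2$. Finally, we find the exact range in which paths in all quotients of $G^N(\R^d)$ can be lifted (Theorem~\ref{thm:quotient}).

The case $m=N-1$ shows that for $\alpha=1/N$ one cannot choose the levels one after another without regard to the last one. Instead, we write the path as an ordered product of exponentials of wavelet blocks. Every dyadic scale then contributes to the top level a term of the same order, and these terms add up to the logarithm. Each of them, however, is a bracket of a lower level with the wavelet block of that scale. We use the freedom in the levels between $N/2$ and $N$ to make the two factors orthogonal, which removes the divergence.

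As an application, we return to the lift of minimal Sobolev norm of an $\R^d$-valued path, which was obtained in \cite[Proposition~3.7]{LPT} for $1/3<\alpha<1/2$. For $1/\alpha<p<\infty$, we show that it exists whenever $\alpha\ne1/2$, and that it is unique if moreover $\alpha>1/4$.

\smallskip
\noindent{\bf Organization of the paper:} Section~\ref{sec:lifting} contains the extension theorems and the matching counterexamples. Section~\ref{sec:optimal} deals with minimal lifts, and Section~\ref{sec:Besov} with Besov spaces.

\subsection{Notation and function spaces}

Throughout, $d\ge2$, $\alpha\in(0,1)$, $p\in[1,\infty]$ and $N:=[1/\alpha]$, where $[\cdot]$ is the integer part. The constants implicit in $\lesssim$ and $\sim$ depend only on $d,\alpha,p,T$. The derivative in time, in the sense of distributions if necessary, is written $\dot f$ or $\partial f$. Functions on $\TT:=\R/\ZZ$ are identified with $1$-periodic functions, and $\|\cdot\|_r$ is the norm of $L^r(0,1)$.

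For a complete separable metric space $(E,\md)$, the space $\W([0,T];E)$ consists of the measurable maps $f$, identified if they agree almost everywhere, with
\begin{equation*}
  \|f\|_{\W}:=\Big(\iint_{[0,T]^2}\frac{\md(f_s,f_t)^p}{|t-s|^{\alpha p+1}}\dd s\dd t\Big)^{1/p}<\infty.
\end{equation*}
For $p=\infty$ this is read as the essential supremum of $\md(f_s,f_t)/|t-s|^\alpha$. If $\alpha p>1$, then $f$ has a representative with $(\alpha-1/p)$-H\"older constant $\lesssim\|f\|_{\W}$, see \cite[Section~2.1]{FS}. We set
\begin{equation*}
  \omega_p(f,h):=\sup_{0\le u\le h}\|\md(f_\cdot,f_{\cdot+u})\|_{L^p},
\end{equation*}
where the norm is taken over $\TT$ for maps on $\TT$, and over $[0,T-u]$ for maps on $[0,T]$.

\section{Lifting Sobolev paths in the full range of exponents}\label{sec:lifting}

We first state the extension theorems. The construction for $1/\alpha\in\N$, which is the heart of the paper, is carried out in Subsections~\ref{subsec:wavelets} and~\ref{subsec:integer}.

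\subsection{Sobolev rough paths and the extension theorems}

We refer to \cite[Chapter~7]{FV} for the following facts. Let $T^N=\bigoplus_{k=0}^N(\R^d)^{\otimes k}$ be the truncated tensor algebra, with the Euclidean norm on each level. We write its product as juxtaposition, and $u^{(k)}$ is the $k$-th level of $u$. The Lie algebra generated by $\R^d$ is $\mathfrak g^N=V_1\oplus\dots\oplus V_N$ with $V_k\subset(\R^d)^{\otimes k}$, and $G^N=G^N(\R^d):=\exp\mathfrak g^N$. The Carnot--Carath\'eodory norm $\|\cdot\|$ on $G^N$ is continuous, symmetric, subadditive and homogeneous under dilations, and
\begin{equation}\label{eq:norms}
  \|g\|\sim\max_{1\le k\le N}|g^{(k)}|^{1/k}\sim\max_{1\le k\le N}|(\log g)^{(k)}|^{1/k}=:\|g\|_*.
\end{equation}
We use the metric $\md(g,h)=\|g^{-1}h\|$ and write $\X_{s,t}:=\X_s^{-1}\X_t$. For a closed normal subgroup $K$, the quotient $G^N/K$ carries the metric $\md(gK,hK)=\min_{\kappa\in K}\|g^{-1}h\kappa\|$. Examples of such quotients are the groups $G^m$, $m\le N$, including $G^1=\R^d$.

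\begin{definition}
  A \emph{lift} of $X\in\W([0,T];G^N/K)$ is a path $\X\in\W([0,T];G^N)$ whose projection to $G^N/K$ is $X$.
\end{definition}

For $\alpha>1/p$, lifts are the weakly geometric Sobolev rough paths of~\cite{LPT}. For $\alpha\le1/p$, neither $X$ nor $\X$ needs to be continuous. For a function $\Xi$ of two variables we put
\begin{equation*}
  \|\Xi\|_{[k]}:=\Big(\iint_{[0,T]^2}\frac{|\Xi_{s,t}|^{p/k}}{|t-s|^{\alpha p+1}}\dd s\dd t\Big)^{k/p},
\end{equation*}
read for $p=\infty$ as the essential supremum of $|\Xi_{s,t}|/|t-s|^{k\alpha}$.

\begin{theorem}\label{thm:main}
  Every $X\in\W([0,T];\R^d)$ has a lift if and only if $\alpha\ne1/2$ or $p<2$. In this case one can choose lifts $\cE(X)$ such that $\|\cE(X)\|_{\W}\lesssim\|X\|_{\W}$ and, for $1\le k\le N$,
  \begin{equation}\label{eq:Lipschitz}
    \big\|\cE(X)^{(k)}_{\cdot,\cdot}-\cE(\tilde X)^{(k)}_{\cdot,\cdot}\big\|_{[k]}\lesssim\big(\|X\|_{\W}+\|\tilde X\|_{\W}\big)^{k-1}\|X-\tilde X\|_{\W}.
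  \end{equation}
\end{theorem}

A continuous path of finite $r$-variation is a continuous time change of a $1/r$-H\"older path \cite[Chapter~5]{FV}. Hence the case $p=\infty$ has the following consequence.

\begin{corollary}
  Let $r\in[1,\infty)$, $r\neq2$. Every continuous $\R^d$-valued path of finite $r$-variation is the first level of a weakly geometric $r$-rough path.
\end{corollary}

The first assertion of Theorem~\ref{thm:main} is the case $m=1$ of the next result.

\begin{theorem}\label{thm:step}
  Let $1\le m<N$. If
  \begin{equation}\label{eq:exceptional}
    \alpha=1/N,\qquad p\ge N,\qquad N\le2m\qquad\text{and}\qquad(d,m,N)\ne(2,2,4),
  \end{equation}
  then some $\Y\in\W([0,T];G^m)$ has no lift. In all other cases, every $\Y\in\W([0,T];G^m)$ has a lift $\X$ with $\|\X\|_{\W}\lesssim\|\Y\|_{\W}$.
\end{theorem}

For arbitrary quotients, the exact range of validity of \cite[Theorem~2.4]{LPT} is as follows.

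\begin{theorem}\label{thm:quotient}
  Every path in $\W([0,T];G^N/K)$ has a lift for every closed normal subgroup $K$ if and only if $1/\alpha\notin\N$ or $\alpha p<1$.
\end{theorem}

\subsection{Gauges}

We measure regularity by slowly varying sequences, in the manner of Tao's frequency envelopes~\cite{Tao}. Fix $\varepsilon\in(0,\alpha)$ such that $k(\alpha+\varepsilon)<1$ for all integers $k<1/\alpha$, and such that $\alpha+\varepsilon<1/p$ if $\alpha p<1$. A \emph{gauge} is a sequence $a=(a_j)_{j\ge0}$ in $[0,\infty)$ with
\begin{equation*}
  2^{-\alpha-\varepsilon}a_j\le a_{j+1}\le2^{-\alpha+\varepsilon}a_j.
\end{equation*}
Summing geometric series gives, for integers $k$,
\begin{equation}\label{eq:sums}
  \sum_{i\ge j}a_i^k\lesssim a_j^k\quad(1\le k\le N),\qquad\sum_{i\le j}2^ia_i^k\lesssim2^ja_j^k\quad(1\le k<1/\alpha).
\end{equation}
For a bounded sequence $b_j\ge0$, the formula $a_j:=2^{-j\alpha}\sup_i2^{-\varepsilon|i-j|}b_i$ defines a gauge with
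\begin{equation}\label{eq:envelope}
  a_j\ge2^{-j\alpha}b_j\quad\text{and}\quad\|(2^{j\alpha}a_j)\|_{\ell^q}\le C_{q,\varepsilon}\|b\|_{\ell^q},\quad0<q\le\infty.
\end{equation}
We call a map $f$ \emph{$a$-regular} if $\omega_p(f,2^{-j})\lesssim a_j$ for all $j$. A dyadic decomposition in $|t-s|$ shows that then $\|f\|_{\W}\lesssim\|(2^{j\alpha}a_j)\|_{\ell^p}$. The converse is contained in the next lemma.

\begin{lemma}\label{lem:gauge}
  Let $f\in\W([0,1/2];E)$ and let $\tilde f\colon\TT\to E$ be its even periodic extension. There is a gauge $a$ with $\omega_p(\tilde f,2^{-j})\le a_j$ and $\|(2^{j\alpha}a_j)\|_{\ell^p}\lesssim\|f\|_{\W}$.
\end{lemma}

\begin{proof}
  The case $p=\infty$ is clear. Otherwise, $\phi(u):=\|\md(\tilde f_\cdot,\tilde f_{\cdot+u})\|_p$ satisfies $\phi(u)\le\phi(v)+\phi(u+v)$. We average over $v\in(0,h)$ and use that $t\mapsto\operatorname{dist}(t,\ZZ)$ is $1$-Lipschitz and piecewise isometric. For $0<h\le1$ this gives
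  \begin{equation}\label{eq:reflection}
    \omega_p(\tilde f,h)^p\lesssim\frac1h\int_0^{2h}\phi(v)^p\dd v\lesssim\frac1h\iint_{[0,1/2]^2}\mathbf 1_{|t-s|\le2h}\,\md(f_s,f_t)^p\dd s\dd t.
  \end{equation}
  Hence $b_j:=2^{j\alpha}\omega_p(\tilde f,2^{-j})$ satisfies $\|b\|_{\ell^p}\lesssim\|f\|_{\W}$, and we apply \eqref{eq:envelope}.
\end{proof}

After rescaling to $T=1/2$, it thus suffices to lift $a$-regular maps on $\TT$ to $a$-regular maps.

\subsection{Lifts through step functions}

Let $X\colon\TT\to G^N/K$ be $a$-regular. There are step functions $x_j$, constant on the dyadic intervals of length $2^{-j}$, with
\begin{equation}\label{eq:steps}
  \|\md(x_j,X)\|_p\lesssim a_j.
\end{equation}
Indeed, for $p<\infty$ take on each such interval $I$ a value $X_s$, $s\in I$, for which $\int_I\md(X_s,X_t)^p\dd t$ does not exceed its mean over $s$. For $p=\infty$ almost every $s\in I$ will do.

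For $\alpha p<1$ it is enough to take nearest lifts along the dyadic tree. This is the device used for circle-valued maps by Bourgain, Brezis and Mironescu~\cite{BBM}.

\begin{lemma}\label{lem:small p}
  If $\alpha p<1$, every $a$-regular $X\colon\TT\to G^N/K$ is the projection of an $a$-regular $\X\colon\TT\to G^N$.
\end{lemma}

\begin{proof}
  Choose successively $G^N$-valued step functions $\gamma_j$ above $x_j$, constant on the same intervals, with $e_j:=\md(\gamma_{j-1},\gamma_j)=\md(x_{j-1},x_j)$. Then $\|e_j\|_p\lesssim a_j$. So $\gamma_j$ converges almost everywhere to a map $\X$ above $X$, and $\|\md(\gamma_j,\X)\|_p\lesssim a_j$.

  Let $0<h\le2^{-j}$, and let $E_i$ be the set of $t\in\TT$ such that $t$ and $t+h$ lie in different dyadic intervals of length $2^{-i}$. Since $\gamma_0$ is constant,
  \begin{equation*}
    \md(\gamma_j(t),\gamma_j(t+h))\le\sum_{i=1}^j\big(e_i(t)+e_i(t+h)\big)\mathbf 1_{E_i}(t).
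  \end{equation*}
  On each dyadic interval of length $2^{-i}$ the function $e_i$ is constant, and each of the sets $E_i$ and $E_i+h$ fills at most a proportion $2^ih$ of the interval. The $L^p$-norm of the sum is therefore $\lesssim\sum_{i\le j}2^{(i-j)/p}a_i\lesssim a_j$, because $\alpha+\varepsilon<1/p$. The triangle inequality completes the proof.
\end{proof}

\begin{remark}\label{rem:Haar}
  If $G^N/K=\R^d$, we may let $x_j$ be the mean of $X$ on each dyadic interval and take $\gamma_j=e^{x_0}e^{x_1-x_0}\cdots e^{x_j-x_{j-1}}$.
\end{remark}

The next lemma is needed only for Theorem~\ref{thm:quotient}, and only the case $\alpha p=1$ is new. It adapts the halving argument of Lyons and Victoir~\cite{LV} to step functions.

\begin{lemma}\label{lem:quotient}
  If $\alpha p\ge1$ and $1/\alpha\notin\N$, every $X\in\W([0,1/2];G^N/K)$ has a lift.
\end{lemma}

\begin{proof}
  Extend $X$ and choose $a$ as in Lemma~\ref{lem:gauge}. We work on $[0,1)$, without identifying the endpoints, and regard families indexed by $0\le\nu<2^j$ as step functions. Let $x_{j,\nu}$ be the values of $x_j$. Let $e_{j,\nu}$ be the largest distance from $x_{j,\nu}$ to $x_{j+1,2\nu}$, $x_{j+1,2\nu+1}$ and (if it exists) $x_{j,\nu+1}$. By \eqref{eq:steps}, $\|e_j\|_p\lesssim a_j$. Hence $\max_\nu e_{j,\nu}\lesssim2^{j/p}a_j$, which tends to $0$ since $\alpha p\ge1$ and $(2^{j\alpha}a_j)\in\ell^p$.

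  The identity component $K_0$ of $K$ is normal in $G^N$. It is the exponential of its Lie algebra, so it is stable under $\kappa\mapsto\kappa^{1/2}:=\exp(\frac12\log\kappa)$. Choose $c>0$ such that all $\kappa\in K$ with $\|\kappa\|<c$ lie in $K_0$, and $j_0$ such that $e_{j,\nu}<c/8$ for $j\ge j_0$. For $j\ge j_0$ we construct points $\gamma_{j,\nu}$ above $x_{j,\nu}$ such that
  \begin{equation}\label{eq:linked}
    \gamma_{j,\nu}^{-1}\gamma_{j,\nu+1}\in uK_0\quad\text{for some $u$ with }\|u\|<c/2.
  \end{equation}
  For $j=j_0$, choose them from left to right with $\md(\gamma_{j,\nu},\gamma_{j,\nu+1})\le e_{j,\nu}$. Given level $j$ and $g:=\gamma_{j,\nu}$, pick $u_0,u_1,u_2$ of norm at most $e_{j,\nu}$ such that $gu_0,gu_1,gu_2$ lie above $x_{j+1,2\nu},x_{j+1,2\nu+1},x_{j,\nu+1}$. Then $\gamma_{j,\nu+1}=gu_2\kappa$ with $\kappa\in K$. By \eqref{eq:linked} the coset $\kappa K_0$ contains $u_2^{-1}u$, which has norm less than $c$, so $\kappa\in K_0$. For the last index $\nu$ we put $u_2=\kappa=1$. Set
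  \begin{equation*}
    \gamma_{j+1,2\nu}:=gu_0,\qquad\gamma_{j+1,2\nu+1}:=gu_1\kappa^{1/2}.
  \end{equation*}
  The new increments are $\Delta=u_0^{-1}u_1\kappa^{1/2}$ and $\Delta=\kappa^{-1/2}u_1^{-1}u_2\kappa u_3$, where $u_3$ is the element $u_0$ belonging to $\nu+1$. They satisfy \eqref{eq:linked} since $K_0$ is normal.

  Fix $\lambda\in(2^{-1/N},2^{-\alpha-\varepsilon})$. For a suitable $C$ and all $\kappa,u_0,\dots,u_3\in G^N$, both expressions obey
  \begin{equation*}
    \|\Delta\|_*\le\lambda\|u_2\kappa\|_*+C(\|u_0\|+\dots+\|u_3\|).
  \end{equation*}
  By homogeneity it suffices to check this on the compact set $\|\kappa\|+\sum_i\|u_i\|=1$. Where all $u_i$ equal $1$, the inequality is strict because $\|\kappa^{1/2}\|_*\le2^{-1/N}\|\kappa\|_*$. So it holds with $C=0$ in a neighbourhood of these points, and for large $C$ elsewhere.

  Let $D_{j,\nu}:=\|\gamma_{j,\nu}^{-1}\gamma_{j,\nu+1}\|_*$, with value $0$ for the last $\nu$. We have shown $\|D_{j+1}\|_p\le\lambda\|D_j\|_p+C'a_j$, whence $\|D_j\|_p\lesssim a_j$. As $\md(\gamma_j,\gamma_{j+1})\lesssim e_j+D_j$, the step functions $\gamma_j$ converge to a map $\X$ above $X$ with $\|\md(\gamma_j,\X)\|_p\lesssim a_j$. Moreover, $\md(\gamma_j(t),\gamma_j(t+h))\lesssim D_j(t)$ for $0\le h\le2^{-j}$. Thus $\omega_p(\X,2^{-j})\lesssim a_j$ on $[0,1]$ for $j\ge j_0$. The finitely many remaining moduli are finite by the triangle inequality, so $\X\in\W$.
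\end{proof}

\subsection{Products of wavelet blocks}\label{subsec:wavelets}

Fix a real orthonormal scaling function $\varphi$ and an associated wavelet $\psi$, both compactly supported and of class $C^2$, see~\cite{Daubechies}. They satisfy $\int\varphi=1$, $\int\psi=0$ and $\sum_\nu\varphi(\cdot-\nu)=1$. For $j\ge0$ put $\varphi_{j,\nu}:=\varphi(2^j\cdot-\nu)$, $\psi_{j,\nu}:=\psi(2^j\cdot-\nu)$ and
\begin{equation*}
  P_jf:=2^j\sum_{\nu\in\ZZ}\langle f,\varphi_{j,\nu}\rangle\varphi_{j,\nu},\qquad Q_jf:=P_{j+1}f-P_jf=2^j\sum_{\nu\in\ZZ}\langle f,\psi_{j,\nu}\rangle\psi_{j,\nu},
\end{equation*}
where the pairing is over $\R$. The sums are locally finite, so these projections act on periodic distributions of order one. For periodic $f$, the function $P_0f$ is constant. Furthermore, $Q_jP_i=0$ for $i\le j$ and $Q_jP_i=Q_j$ for $i>j$.

For a $C^1$ function $z$ and a distribution $\rho$ on $\TT$, each with values in one of the spaces $V_k$, we set
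\begin{equation*}
  \|z\|^+_{r,j}:=\|z\|_r+2^{-j}\|\dot z\|_r,\qquad\|\rho\|^-_{r,j}:=\inf\big\{\|v\|_r+\|w\|_r:\rho=2^jv+\dot w\big\},
\end{equation*}
where $v,w$ are functions on $\TT$ with values in the same space as $\rho$. From the identity $[\rho,z]=2^j[v,z]-[w,\dot z]+\partial[w,z]$ we get
\begin{equation}\label{eq:product}
  \|[\rho,z]\|^-_{r,j}\lesssim\|\rho\|^-_{r_1,j}\|z\|^+_{r_2,j},\qquad\frac1r=\frac1{r_1}+\frac1{r_2}\le1.
\end{equation}
If $\rho$ has mean zero, $\partial^{-1}\rho$ denotes its periodic primitive of mean zero. Note that $\|\partial^{-1}\dot w\|_r\le2\|w\|_r$.

\begin{lemma}\label{lem:wavelets}
  Let $r,r_1,r_2\in[1,\infty]$ with $1/r=1/r_1+1/r_2$. Uniformly in $j\ge0$:
  \begin{enumerate}
    \item $\|f-P_jf\|_r+\|Q_jf\|^+_{r,j}\lesssim\omega_r(f,2^{-j})$.
    \item $\rho-P_j\rho$ has mean zero, and $2^{-j}\|P_j\rho\|_r+\|\partial^{-1}(\rho-P_j\rho)\|_r\lesssim\|\rho\|^-_{r,j}$.
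    \item If $Q_j\rho=0$ and $Q_jz=z$, then $[\rho,z]$ has mean zero, and $\|\partial^{-1}[\rho,z]\|_r\lesssim\|\rho\|^-_{r_1,j}\|z\|_{r_2}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We drop the index $j$ from $\varphi_{j,\nu},\psi_{j,\nu}$. These functions are supported in intervals $I_\nu$ of length $L2^{-j}$ with bounded overlap. The operator $Mf(t):=2^j\int_{|s-t|\le L2^{-j}}|f_s|\dd s$ has norm at most $2L$ on $L^r(\TT)$.

  (1) The kernels of $P_j$, $Q_j$ and $2^{-j}\partial Q_j$ are bounded by a multiple of $2^j\mathbf 1_{|s-t|\le L2^{-j}}$, and their integrals in $s$ are $1$, $0$ and $0$. Subtract $f_t$ from $f_s$ and apply Minkowski's inequality.

  For (2) and (3) we use the following observation. Suppose that $\eta=\sum_\nu\eta_\nu$, where $\eta_\nu=2^jv_\nu+\dot w_\nu$ has integral zero, $v_\nu,w_\nu$ are supported in $I_\nu$, and replacing $\nu$ by $\nu+2^j$ translates $v_\nu,w_\nu$ by $1$. Then $\int v_\nu=0$, so $\int_{-\infty}^\cdot v_\nu$ is supported in $I_\nu$. Hence $\sum_\nu(w_\nu+2^j\int_{-\infty}^\cdot v_\nu)$ is a periodic primitive of $\eta$, bounded by $\sum_\nu|w_\nu|+M(\sum_\nu|v_\nu|)$. Thus $\eta$ has mean zero and
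  \begin{equation}\label{eq:local}
    \|\partial^{-1}\eta\|_r\lesssim\Big\|\sum_\nu(|v_\nu|+|w_\nu|)\Big\|_r.
  \end{equation}
  Now let $\rho=2^jv+\dot w$ and $F:=|v|+|w|$.

  (2) On $I_\nu$ we have $|\langle\rho,\varphi_\nu\rangle|\lesssim MF$, which gives the bound for $P_j\rho$. Next, $\rho-P_j\rho$ is the sum of the distributions $\eta_\nu=(\rho-2^j\langle\rho,\varphi_\nu\rangle)\varphi_\nu$, which have integral zero. We may take $w_\nu=w\varphi_\nu$ and $v_\nu=v\varphi_\nu-2^{-j}w\dot\varphi_\nu-\langle\rho,\varphi_\nu\rangle\varphi_\nu$. Then the sum in \eqref{eq:local} is $\lesssim F+MF$.

  (3) We have $z=\sum_\nu c_\nu\psi_\nu$ with $|c_\nu|\lesssim Mz$ on $I_\nu$, and $\langle\rho,\psi_\nu\rangle=0$ for all $\nu$. So $[\rho,z]$ is the sum of the distributions $\eta_\nu=[\rho\psi_\nu,c_\nu]$, which have integral zero. We may take $w_\nu=[w\psi_\nu,c_\nu]$ and $v_\nu=[v\psi_\nu-2^{-j}w\dot\psi_\nu,c_\nu]$. Then the sum in \eqref{eq:local} is $\lesssim F\cdot Mz$, and H\"older's inequality applies.
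\end{proof}

Until the end of Subsection~\ref{subsec:integer} we fix a gauge $a$ and assume $\alpha p\ge1$, so that $p/k\ge1$ for all $k\le N$. For a tensor-valued function $u$ on $\TT$ we write
\begin{equation*}
  u=O(a_j)\quad\text{if}\quad u^{(0)}=0\quad\text{and}\quad\|u^{(k)}\|_{p/k}\lesssim a_j^k\ \text{ for all levels }k\ge1.
\end{equation*}
By H\"older's inequality, finite sums and products of such functions are again $O(a_j)$. Hence $e^{O(a_j)}=1+O(a_j)$, and the class $1+O(a_j)$ is stable under products and inverses. By \eqref{eq:norms}, a group-valued map $\X$ is $a$-regular if and only if $\X_{\cdot,\cdot+h}=1+O(a_j)$ for all $j$ and $0\le h\le2^{-j}$.

\begin{lemma}\label{lem:criterion}
  Let $n\le N$. Suppose that for every $j$ we have $\X=\gamma_jr_j$ almost everywhere, where $\gamma_j,r_j\colon\TT\to G^n$, $r_j=1+O(a_j)$, and $\gamma_j$ is absolutely continuous with $2^{-j}\gamma_j^{-1}\dot\gamma_j=O(a_j)$. Then $\X$ is $a$-regular.
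\end{lemma}

\begin{proof}
  Let $\xi:=\gamma_j^{-1}\dot\gamma_j$ and $0\le h\le2^{-j}$. Iterating the equation $\dot\gamma_j=\gamma_j\xi$ gives
  \begin{equation*}
    \big|(\gamma_j)^{(k)}_{t,t+h}\big|\le\sum_{k_1+\dots+k_l=k}\ \prod_{i=1}^l\int_t^{t+h}|\xi^{(k_i)}|.
  \end{equation*}
  The $i$-th factor has $L^{p/k_i}$-norm at most $h\|\xi^{(k_i)}\|_{p/k_i}\lesssim a_j^{k_i}$. So all three factors in $\X_{t,t+h}=r_j(t)^{-1}(\gamma_j)_{t,t+h}\,r_j(t+h)$ are $1+O(a_j)$.
\end{proof}

A \emph{block sequence of degree $m$} is a sequence of functions $Z_j\colon\TT\to V_1\oplus\dots\oplus V_m$, $j\ge0$, with
\begin{equation*}
  Q_jZ_j=Z_j\qquad\text{and}\qquad\|Z_j^{(k)}\|^+_{p/k,j}\lesssim a_j^k,\quad1\le k\le m.
\end{equation*}
It is convenient to make the scale continuous. For $\tau=j+\theta$ with $\theta\in[0,1)$ we put $Z_\tau:=Z_j$, $a_\tau:=a_j$, $\|\cdot\|^\pm_{r,\tau}:=\|\cdot\|^\pm_{r,j}$, and
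\begin{equation*}
  g_\tau:=e^{Z_0}\cdots e^{Z_{j-1}}e^{\theta Z_j}\in C^2(\TT;G^N),\qquad\xi_\tau:=g_\tau^{-1}\dot g_\tau.
\end{equation*}
From $\frac{\mathrm d}{\mathrm d\tau}g_\tau=g_\tau Z_\tau$ and $g_0=1$ we obtain
\begin{equation}\label{eq:flow}
  \xi_\tau=\int_0^\tau\big(\dot Z_\sigma+[\xi_\sigma,Z_\sigma]\big)\dd\sigma.
\end{equation}

\begin{lemma}\label{lem:product}
  The limit $g_\infty:=\lim_jg_j$ exists almost everywhere, and $g_\infty=g_jr_j$ with $r_j=1+O(a_j)$. For every integer $1\le k<1/\alpha$,
  \begin{equation}\label{eq:xi}
    \|\xi_\tau^{(k)}\|_{p/k}\lesssim2^\tau a_\tau^k,
  \end{equation}
  and the projection of $g_\infty$ to $G^k$ is $a$-regular.
\end{lemma}

\begin{proof}
  By \eqref{eq:sums}, $S_k:=\sum_{i\ge j}|Z_i^{(k)}|$ satisfies $\|S_k\|_{p/k}\lesssim a_j^k$. Hence $r_j:=e^{Z_j}e^{Z_{j+1}}\cdots$ converges almost everywhere, and $|r_j^{(k)}|\le\sum_{k_1+\dots+k_l=k}S_{k_1}\cdots S_{k_l}$. This proves the first claim. If \eqref{eq:xi} holds at all levels below $k$, then level $k$ of the integrand in \eqref{eq:flow} has $L^{p/k}$-norm $\lesssim2^\sigma a_\sigma^k$, and \eqref{eq:sums} yields \eqref{eq:xi} at level $k$. The last claim follows from Lemma~\ref{lem:criterion}.
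\end{proof}

Below the level $1/\alpha$, every regular path is such a product. This is a version of the parametrizations of rough paths by linear function spaces in \cite{TZ,BH,BZ}.

\begin{lemma}\label{lem:normal form}
  Let $m<1/\alpha$ and let $\Y\colon\TT\to G^m$ be $a$-regular. There are a constant $c\in G^N$ and a block sequence of degree $m$ such that $cg_\infty$ projects to $\Y$. For $m=1$ and $\Y=X$ one can take $c=e^{P_0X}$ and $Z_j=Q_jX$.
\end{lemma}

\begin{proof}
  We use induction on $m$, starting from $c=1$ and $Z_j=0$ for $m=0$. Let $c$ and $(Z_j)$ belong to the projection of $\Y$ to $G^{m-1}$. Computing in $G^m$, where $\exp V_m$ is central, we have $\Y=cg_\infty e^f$ for some $f\colon\TT\to V_m$, and
  \begin{equation*}
    f_t-f_s=\Y^{(m)}_{s,t}-(g_\infty)^{(m)}_{s,t}.
  \end{equation*}
  By Lemma~\ref{lem:product}, $\omega_{p/m}(f,2^{-j})\lesssim a_j^m$, and in particular $f\in L^{p/m}$ by Fubini's theorem. Lemma~\ref{lem:wavelets}(1) shows that $f=P_0f+\sum_jQ_jf$ and that $(Z_j+Q_jf)_j$ is a block sequence of degree $m$. This sequence and the constant $ce^{P_0f}$ have the required property.
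\end{proof}

If $1/\alpha\notin\N$, then $N<1/\alpha$, and $cg_\infty$ is already an $a$-regular lift of $\Y$.

\subsection{The case of integer $1/\alpha$}\label{subsec:integer}

For $\alpha=1/N$ the second estimate in \eqref{eq:sums} is not available at level $N$, and $g_\infty$ has to be corrected.

\begin{proposition}\label{prop:integer}
  Let $\alpha=1/N$ and $p\ge N$, and suppose that $2m<N$ or $(d,m,N)=(2,2,4)$. For every block sequence of degree $m$ there is a function
  \begin{equation*}
    A\colon\TT\to\fa:=\bigoplus_{N/2<k\le N}V_k
  \end{equation*}
  such that $e^Ag_\infty\colon\TT\to G^N$ is $a$-regular.
\end{proposition}

The choice of $A$ is reminiscent of the wavelet normalization in Hairer's reconstruction theorem for negative exponents~\cite{Hairer}. Integrating one part of a flow from the coarse end and the other from the fine end is familiar from Polchinski's method~\cite{Polchinski}.

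\begin{proof}
  Note that $\fa$ is an abelian ideal of $\mathfrak g^N$. For $A\in L^1(\TT;\fa)$ consider the periodic distributions
  \begin{equation*}
    \Omega_\tau:=\xi_\tau+g_\tau^{-1}\dot Ag_\tau,\qquad\rho_\tau:=[\Omega_\tau,Z_\tau],\qquad\bar\Omega_j:=\int_j^{j+1}\Omega_\tau\dd\tau.
  \end{equation*}
  For smooth $A$, $\Omega_\tau$ is the logarithmic derivative of $e^Ag_\tau$. On each interval $[j,j+1)$ both $\Omega_\tau$ and $\rho_\tau$ are polynomials in $\tau$, so integration in $\tau$ poses no problem. The derivative of $g_\tau^{-1}\dot Ag_\tau$ in $\tau$ is $[g_\tau^{-1}\dot Ag_\tau,Z_\tau]$, and $Z_\tau$ has no levels above $N/2$. Thus \eqref{eq:flow} gives
  \begin{equation}\label{eq:Omega}
    \Omega_\tau^{(k)}=\dot A^{(k)}+\int_0^\tau\rho_\sigma^{(k)}\dd\sigma,\qquad N/2<k\le N.
  \end{equation}
  Here $\rho^{(k)}_\sigma$ involves only the levels of $A$ below $k$, so we can define $A$ one level at a time.

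  \smallskip
  \emph{Step 1: the levels below $N$.} We choose $A^{(k)}\in L^{p/k}$ for $N/2<k<N$ such that
  \begin{align}
    \|\Omega_\tau^{(k)}\|^-_{p/k,\tau}&\lesssim a_\tau^k&&\text{for }1\le k<N,\ \tau\ge0,\label{eq:bound}\\
    Q_j\bar\Omega_j^{(k)}&=0&&\text{for }N/2<k<N,\ j\ge0.\label{eq:orthogonal}
  \end{align}
  For $k\le N/2$ we have $\Omega^{(k)}_\tau=\xi^{(k)}_\tau$, and \eqref{eq:bound} follows from \eqref{eq:xi}. Let $N/2<k<N$ and assume \eqref{eq:bound} below level $k$. By \eqref{eq:product}, $\|\rho_\sigma^{(k)}\|^-_{p/k,\sigma}\lesssim a_\sigma^k$. For $\sigma=i+s$ with $s\in[0,1)$, put $P_\sigma:=(1-s)P_i+sP_{i+1}$. Since $\|\cdot\|^-_{r,i+1}\le\|\cdot\|^-_{r,i}$, Lemma~\ref{lem:wavelets}(2) shows that $R_\sigma:=\partial^{-1}(1-P_\sigma)\rho_\sigma^{(k)}$ is well defined and that
  \begin{equation*}
    \|P_\sigma\rho_\sigma^{(k)}\|_{p/k}\lesssim2^\sigma a_\sigma^k,\qquad\|R_\sigma\|_{p/k}\lesssim a_\sigma^k.
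  \end{equation*}
  Define $A^{(k)}:=-\int_0^\infty R_\sigma\dd\sigma$. Then \eqref{eq:Omega} becomes
  \begin{equation*}
    \Omega_\tau^{(k)}=\int_0^\tau P_\sigma\rho_\sigma^{(k)}\dd\sigma-\partial\int_\tau^\infty R_\sigma\dd\sigma.
  \end{equation*}
  As $k<1/\alpha$, both estimates in \eqref{eq:sums} apply, and we get \eqref{eq:bound} at level $k$.

  Next, $Q_jP_\sigma$ equals $0$ for $\sigma\le j$, equals $sQ_j$ for $\sigma=j+s$ with $s\in[0,1]$, and equals $Q_j$ for $\sigma\ge j+1$. Therefore
  \begin{equation*}
    Q_j\Omega^{(k)}_{j+\theta}=\int_0^\theta s\,Q_j\rho^{(k)}_{j+s}\dd s-\int_\theta^1(1-s)\,Q_j\rho^{(k)}_{j+s}\dd s,\qquad0\le\theta\le1.
  \end{equation*}
  After integration over $\theta\in[0,1]$, both integrals become $\int_0^1s(1-s)Q_j\rho^{(k)}_{j+s}\dd s$. This proves \eqref{eq:orthogonal}.

  \smallskip
  \emph{Step 2: the level $N$.} Since $Z_\sigma=Z_j$ on $[j,j+1)$,
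  \begin{equation*}
    \int_j^{j+1}\rho_\sigma^{(N)}\dd\sigma=\sum_{l=1}^m\big[\bar\Omega_j^{(N-l)},Z_j^{(l)}\big].
  \end{equation*}
  A term with $l=N/2$ occurs only for $(d,m,N)=(2,2,4)$, and then it vanishes because $\dim V_2=1$. In all other terms $N/2<N-l<N$. By \eqref{eq:bound} and \eqref{eq:orthogonal}, Lemma~\ref{lem:wavelets}(3) applies to each of them. Hence
  \begin{equation*}
    H_j:=\partial^{-1}\int_j^{j+1}\rho_\sigma^{(N)}\dd\sigma\qquad\text{is well defined and}\qquad\|H_j\|_{p/N}\lesssim a_j^N.
  \end{equation*}
  Define $A^{(N)}:=-\sum_{i\ge0}H_i$. Then \eqref{eq:Omega} gives $\Omega_j^{(N)}=-\partial\sum_{i\ge j}H_i$, which contains no sum over the coarse scales. The first estimate in \eqref{eq:sums} yields $\|\Omega_j^{(N)}\|^-_{p/N,j}\lesssim a_j^N$.

  \smallskip
  \emph{Step 3: regularity.} By Steps 1 and 2, and by \eqref{eq:xi} for the levels $k\le N/2$, we can write
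  \begin{equation*}
    \Omega_j=2^jv_j+\dot w_j,\qquad v_j,w_j=O(a_j),
  \end{equation*}
  where $w_j$ takes values in $\fa$. Put $B_j:=A-g_jw_jg_j^{-1}$ and $\gamma_j:=e^{B_j}g_j$. As $\fa$ is an abelian ideal, $\gamma_j=e^Ag_je^{-w_j}$. In the sense of distributions,
  \begin{equation}\label{eq:gamma}
    \xi_j+g_j^{-1}\dot B_jg_j=\Omega_j-\dot w_j-[\xi_j,w_j]=2^jv_j-[\xi_j,w_j].
  \end{equation}
  The right-hand side is integrable. So $B_j$ and $\gamma_j$ have absolutely continuous representatives, and the left-hand side equals $\gamma_j^{-1}\dot\gamma_j$. Only the levels of $\xi_j$ below $N/2$ contribute to the bracket in \eqref{eq:gamma}. Hence \eqref{eq:xi} gives $2^{-j}\gamma_j^{-1}\dot\gamma_j=O(a_j)$. Finally, $e^Ag_\infty=\gamma_j\,e^{w_j}r_j$ with $e^{w_j}r_j=1+O(a_j)$, and Lemma~\ref{lem:criterion} completes the proof.
\end{proof}

\subsection{Paths without a lift}

As in the examples of Yang~\cite{Yang} for $2$-variation, the obstruction is the area of a lacunary Fourier series.

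\begin{proposition}\label{prop:counter}
  Let $1\le m<N$ and assume \eqref{eq:exceptional}. Then some $\Y\in\W([0,T];G^m)$ has no lift.
\end{proposition}

\begin{proof}
  We may take $T=4$. Let $i:=N-m$, so that $1\le i\le m$. All $V_k$ are non-zero, and $\dim V_m=1$ only if $d=m=2$. Hence there are linearly independent $u\in V_i$ and $v\in V_m$. Subalgebras of a free Lie algebra are free \cite[Chapter~2]{Reutenauer}, so $[u,v]\ne0$ in $V_N$.

  If $p=\infty$, let $b_l:=1$ for all $l\ge0$. If $p<\infty$, let $b_l:=2^{-n}$ for $l=2^{n^2}$, $n\in\N$, and $b_l:=0$ otherwise. Define
  \begin{equation*}
    x_t:=\sum_{l\ge0}(2^{-l\alpha}b_l)^i\cos(2\pi2^lt),\quad y_t:=\sum_{l\ge0}(2^{-l\alpha}b_l)^m\sin(2\pi2^lt),\quad\Y_t:=\exp(x_tu+y_tv)\in G^m.
  \end{equation*}
  Since $u$ and $v$ commute in $\mathfrak g^m$, we have $\Y_{s,t}=\exp(x_{s,t}u+y_{s,t}v)$, where $x_{s,t}=x_t-x_s$. Let $a$ be the gauge in \eqref{eq:envelope}. As $i,m<1/\alpha$, \eqref{eq:sums} gives $|x_{s,t}|\lesssim a_j^i$ and $|y_{s,t}|\lesssim a_j^m$ for $|t-s|\le2^{-j}$. Thus $\Y\in\W$.

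  Suppose that $\X$ is a lift. Then $\log\X_{s,t}$ is $x_{s,t}u+y_{s,t}v$ plus terms of degree greater than $m$. These terms commute in $\mathfrak g^N$ with each other and with $u,v$, and $[u,v]$ is central. Choose a linear form $\ell$ on $V_N$ with $\ell([u,v])=1$ and put $L_{s,t}:=\ell((\log\X_{s,t})^{(N)})$. The Baker--Campbell--Hausdorff formula gives
  \begin{equation}\label{eq:Chen}
    L_{t,t+2h}=L_{t,t+h}+L_{t+h,t+2h}+\tfrac12(x_{t,t+h}y_{t+h,t+2h}-y_{t,t+h}x_{t+h,t+2h}).
  \end{equation}
  Since $p\ge N$, we have $2^j\|L_{\cdot,\cdot+2^{-j}}\|_{L^1}\lesssim(2^{j\alpha}\omega_p(\X,2^{-j}))^N$. By Lemma~\ref{lem:gauge} and scaling, this sequence belongs to $\ell^{p/N}$. With $\chi(t):=\max(0,1-|t-1|)$, the same is then true of
  \begin{equation*}
    \mu_j:=2^j\int\chi(t)L_{t,t+2^{-j}}\dd t.
  \end{equation*}

  We integrate \eqref{eq:Chen} against $\chi$ for $h=2^{-j}$, $j\ge2$. The integer translates of $\chi$ sum to $1$, so the last term contributes its mean over a period, namely
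  \begin{equation*}
    2\sum_{l\ge0}2^{-l}b_l^N\sin^2(\pi2^lh)\sin(2\pi2^lh)\ge4h\,b_{j-2}^N.
  \end{equation*}
  Here all summands are non-negative, and we kept the one with $l=j-2$. Since $\chi$ is Lipschitz, the integrals of $L_{t,t+h}$ and $L_{t+h,t+2h}$ differ by at most $h\|L_{\cdot,\cdot+h}\|_{L^1}\le Ch^2$, with $C$ depending on $\X$. Dividing by $2h$, we find
  \begin{equation*}
    \mu_{j-1}\ge\mu_j+2b_{j-2}^N-C2^{-j}.
  \end{equation*}
  For $p=\infty$ this contradicts the boundedness of $(\mu_j)$. For $p<\infty$ we have $\mu_j\to0$, and summation gives $\mu_j+C2^{-j}\ge\sum_{l\ge j}b_l^N\ge2^{-nN}$ for all $n$ and $1\le j\le2^{n^2}$. Then $(\mu_j)$ lies in no space $\ell^s$ with $s<\infty$, which is again a contradiction.
\end{proof}

\subsection{Proofs of the extension theorems}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
  The negative part is Proposition~\ref{prop:counter}. Assume that \eqref{eq:exceptional} fails. By Lemma~\ref{lem:gauge} it suffices to find an $a$-regular map $\X\colon\TT\to G^N$ above a given $a$-regular $\Y\colon\TT\to G^m$. For $\alpha p<1$ this is Lemma~\ref{lem:small p}. For $\alpha p\ge1$, take $c$ and $(Z_j)$ from Lemma~\ref{lem:normal form}. If $1/\alpha\notin\N$, then $\X:=cg_\infty$ is $a$-regular by Lemma~\ref{lem:product}. In the remaining case Proposition~\ref{prop:integer} applies, and we put $\X:=ce^Ag_\infty$. This map projects to $\Y$ because $m\le N/2$.
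\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  For $N=1$ there is nothing to prove. For $N\ge2$ and $m=1$, condition \eqref{eq:exceptional} means $\alpha=1/2$ and $p\ge2$. So only \eqref{eq:Lipschitz} remains to be shown.

  Let $\cE(X)$ be the lift just constructed, with the choices of Remark~\ref{rem:Haar} for $\alpha p<1$, and with $c=e^{P_0X}$, $Z_j=Q_jX$ for $\alpha p\ge1$. Its definition does not involve the gauge. It is obtained from $X$ by linear operators acting on the time variable, tensor products and limits in measure. Therefore, for $X,H\in\W$, the map $\lambda\mapsto\cE(X+\lambda H)^{(k)}$ is a polynomial of degree at most $k$ whose coefficients are measurable functions. The same then holds for
  \begin{equation*}
    \Pi(\lambda):=\cE(X+\lambda H)^{(k)}_{\cdot,\cdot}=\sum_{l=0}^k\lambda^l\,\Pi_l.
  \end{equation*}
  Put $R:=\|X\|_{\W}+\|\tilde X\|_{\W}$ and $\delta:=\|X-\tilde X\|_{\W}$. Adding a constant to $X$ does not change the increments of $\cE(X)$, so we may assume $\delta>0$. Take $H:=R(\tilde X-X)/\delta$. The bound on $\cE$ and \eqref{eq:norms} give $\|\Pi(\lambda)\|_{[k]}\lesssim R^k$ for $\lambda\in[0,1]$. By Lagrange interpolation, $\|\Pi_l\|_{[k]}\lesssim R^k$ for all $l$. Thus $\|\Pi(\delta/R)-\Pi(0)\|_{[k]}\lesssim R^{k-1}\delta$, which is \eqref{eq:Lipschitz}. These last estimates involve only finite sums, so they remain valid when $p<k$ and $\|\cdot\|_{[k]}$ is a quasi-norm.
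\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quotient}]
  The condition is sufficient by Lemmas~\ref{lem:gauge}, \ref{lem:small p} and~\ref{lem:quotient}. If it fails, then $\alpha=1/N$ and $p\ge N\ge2$. In this case Proposition~\ref{prop:counter} with $m=N-1$ gives a path without a lift for $K=\exp V_N$.
\end{proof}

\section{Optimal lifts}\label{sec:optimal}

In this section $1/\alpha<p<\infty$, and all paths are taken to be continuous. For $X\in\W([0,T];\R^d)$ with $X_0=0$, let $\mathcal A(X)$ be the set of lifts of $X$ with $\X_0=1$. Following~\cite{LPT}, we minimize the inhomogeneous Sobolev norm
\begin{equation*}
  F(\X):=\sum_{k=1}^N\big\|\X^{(k)}_{\cdot,\cdot}\big\|_{[k]}.
\end{equation*}
In \cite[Proposition~3.7]{LPT} only the top level is allowed to vary. Here we minimize over all levels above the first.

\begin{theorem}\label{thm:optimal}
  If $\alpha\ne1/2$, then $F$ attains its minimum on $\mathcal A(X)$. If in addition $\alpha>1/4$, the minimizer is unique.
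\end{theorem}

\begin{proof}
  The set $\mathcal A(X)$ is non-empty, as it contains $\cE(X)_{0,\cdot}$. By \eqref{eq:norms}, a minimizing sequence is bounded in $\W$, and hence uniformly $(\alpha-1/p)$-H\"older. By the Arzel\`a--Ascoli theorem a subsequence converges uniformly. Fatou's lemma shows that the limit belongs to $\mathcal A(X)$ and is a minimizer.

  Let $\alpha>1/4$, so that $N\le3$, and let $\X,\tilde\X$ be minimizers. If $X=0$, the minimum is $0$ and both paths are constant. Assume $X\neq0$, and write $\tilde\X_t=e^{A_t}\X_t$ with $A_t\in\bigoplus_{k\ge2}V_k$. Products of two elements of this space vanish in $T^N$. Hence $\mathbf Z:=e^{A/2}\X$ satisfies
  \begin{equation*}
    \mathbf Z_{s,t}=\X_s^{-1}\big(1+\tfrac12(A_t-A_s)\big)\X_t=\tfrac12(\X_{s,t}+\tilde\X_{s,t}),
  \end{equation*}
  and so $\mathbf Z\in\mathcal A(X)$. Minimality forces equality in Minkowski's inequality at each level $k$. Since $1<p/k<\infty$, one of the functions $\X^{(k)}_{\cdot,\cdot}$, $\tilde\X^{(k)}_{\cdot,\cdot}$ is a constant multiple of the other. Both have the symmetric part $(X_t-X_s)^{\otimes k}/k!$, which does not vanish identically. So the constant is $1$, and $\X=\tilde\X$.
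\end{proof}

\begin{remark}
  For $N\ge4$, Chen's relation is quadratic in the second level, and the midpoint argument breaks down. We do not know whether the minimizer is unique for $\alpha\le1/4$.
\end{remark}

\section{Discussion: Besov spaces}\label{sec:Besov}

For $q\in(0,\infty]$, the Besov space $B^\alpha_{p,q}([0,T];E)$ is defined by the finiteness of
\begin{equation*}
  \|f\|_{B^\alpha_{p,q}}:=\big\|\big(2^{j\alpha}\omega_p(f,2^{-j})\big)_{j\ge0}\big\|_{\ell^q},
\end{equation*}
see \cite[Section~2.1]{FS}. Since the constructions behind Theorem~\ref{thm:step} preserve each gauge, the index $q$ has no influence on the existence of lifts.

\begin{proposition}
  For every $q\in(0,\infty]$, Theorems~\ref{thm:main} and~\ref{thm:step} remain true, with constants also depending on $q$, if $\W$ is replaced by $B^\alpha_{p,q}$ and $\|\Xi\|_{[k]}$ by the $\ell^{q/k}$-norm of the sequence $2^{jk\alpha}\sup_{0\le h\le2^{-j}}\|\Xi_{\cdot,\cdot+h}\|_{L^{p/k}}$.
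\end{proposition}

\begin{proof}
  By \eqref{eq:reflection}, or by continuity if $p=\infty$, the even periodic extension satisfies $\omega_p(\tilde f,h)\lesssim\omega_p(f,2h)$. Together with \eqref{eq:envelope}, this gives Lemma~\ref{lem:gauge} with $\ell^q$ and $B^\alpha_{p,q}$ in place of $\ell^p$ and $\W$. The proofs of the positive assertions are then unchanged. In Proposition~\ref{prop:counter}, choose the sequence $(b_l)$ according to whether $q=\infty$ or $q<\infty$. Then $\Y\in B^\alpha_{p,q}$, and a lift would give $(\mu_j)\in\ell^{q/N}$, which leads to the same contradiction.
\end{proof}

\end{document}
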